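\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{\bf Recovering High-Order Tensors from Gaussian Rank-One Measurements
in Polynomial Time via Convex Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a real tensor of order $d$, side $n$ and CP rank $r$
from its inner products with tensor products of independent Gaussian vectors.
The efficient methods known for this model have a cost that is at least
exponential in $d$. We prove that $n(rd)^{O(1)}$ measurements and polynomial
time suffice whenever $d\gtrsim\log r$, the rank-one terms are separated on
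average over the modes, and their weights agree up to a factor $e^{\sqrt d}$.
The factors need not be linearly independent, and the rank may be exponential
in $d$. The method lifts each factor to a positive semidefinite matrix. A small
fractional power of the measurements is nearly a positive mixture in the lifted
variables, and this yields an estimate of every term. Convex programs with
hyperbolic constraints then converge geometrically to the exact terms without
further measurements. The recovery is stable under small multiplicative noise.
\end{abstract}

\textbf{Keywords:} Tensor Recovery, Rank-One Measurements, Hyperbolic
Constraints, Fractional Moments, Rademacher Complexity

\section{Introduction}

The subject of this paper is the recovery of a low-rank tensor of large order
from random rank-one measurements. Let
\begin{equation}\label{eq:T}
T=\sum_{s=1}^r T_s,\qquad
T_s=\lambda_s\,x_{1s}\otimes\cdots\otimes x_{ds},
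\end{equation}
where the $x_{ks}\in\R^n$ are unit vectors, $\lambda_s\ne0$, and $n,d\ge2$.
The data are $m$ independent copies of $(a_1,\dots,a_d,y)$, where
\begin{equation}\label{eq:y}
y=(1+\xi)\,\ip{T}{a_1\otimes\cdots\otimes a_d},\qquad |\xi|\le\sigma,
\end{equation}
and $a_1,\dots,a_d$ are independent $\mathrm{Normal}(0,I_n)$ vectors. The noise
$\xi$ may depend on them. The tensor has $n^d$ entries but only about $rdn$
parameters. We ask whether polynomially many measurements and polynomial time
are enough to recover it when $d$ grows.

Rank-one measurements are natural at high order, because each is described by
$dn$ numbers, while an unstructured one needs $n^d$. The problem is also that of
learning a sum of $r$ products of linear forms, a set-multilinear depth-three
circuit, from Gaussian examples. The difficulty is that $y$ does not concentrate.
Already for $r=\lambda_1=1$ and $\xi=0$ we have $\E y^2=1$ and $\E y^4=3^d$,
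while a typical $|y|$ is exponentially small. Polynomially many measurements
therefore do not approximate even the second moment of $y$.

The closest earlier work is the following. Hao, Zhang and Cheng \cite{HZC} treat
Gaussian rank-one measurements at order three. Chen and Meka \cite{CM} learn
nondegenerate polynomials of a few linear forms from a number of Gaussian examples
nearly linear in the ambient dimension. Their bounds are for fixed degree and
rank, and grow at least exponentially with the degree. K{\i}z{\i}lda\u{g}
\cite{Kiz} shows that $O(rn)$ symmetric rank-one measurements identify a
symmetric tensor of fixed order, without giving an efficient decoder. Efficient
algorithms are known when the measurements can be designed \cite{FS,SRT,LMSZ},
or when the polynomial can be queried at chosen points \cite{KS,BSV}. A single
rank-one term can be completed from random entries by taking logarithms
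\cite{GL}. We know of no earlier guarantee for \eqref{eq:y} that is polynomial
in $d$, even for $r=2$.

\textbf{Main Contributions.} We answer the question affirmatively for separated
tensors, with bounds that are polynomial in $n$, $d$ and $r$ together. The number
of measurements is linear in $n$ and does not depend on the target accuracy.

Our starting point is an idea of Ahmed, Aghasi and Hand \cite{AAH}. They observed
that once the signs are discarded and the factors are lifted, positive
semidefiniteness selects a branch of a product constraint that bounds a convex
set. They used this for one product of two factors. We extend it to sums of long
products in two steps. First, we show that a power $|y|^\theta$ with
$\theta\approx\sqrt{\log(rd)/d}$ removes the interference between the terms at
only polynomial cost in variance. Second, we construct an unbiased estimator of
a rank-$r$ positive semidefinite matrix whose components encode the lifted terms.

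Several other ingredients are borrowed. Transforming the response before taking
moments is used in \cite{CM,DPLB}. The dominance of one term in a sum of long
products is familiar from the random energy model \cite{Der}. Compressing a large
moment matrix one factor at a time appears in tomography \cite{Cra} and in
mixture learning \cite{LL,DK}. Simultaneous diagonalization is classical
\cite{LRA}, and our analysis of the convex program follows the pattern of
\cite{BR,AAH}.

\subsection{Observations in Matrix Form}

Write $z_s=\lambda_s\prod_k\ip{a_k}{x_{ks}}$, so that $y=(1+\xi)\sum_s z_s$.
In the lifted variables $X_{ks}=x_{ks}x_{ks}^\top$,
\[
z_s^2=\lambda_s^2\prod_{k=1}^d\ip{a_ka_k^\top}{X_{ks}}.
\]
For $r>1$, the square of $y$ also contains cross terms. A small power suppresses
them. For $0<\theta\le1$ the map $t\mapsto|t|^\theta$ is subadditive, and
comparison with the largest term gives
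\begin{equation}\label{eq:decouple}
\Big|\,\big|\textstyle\sum_s z_s\big|^\theta-\sum_s|z_s|^\theta\Big|
\le 2\sum_{s<t}|z_sz_t|^{\theta/2}.
\end{equation}
We will choose $\theta$ so that the right side is negligible on average. Then
$|y|^\theta$ is essentially a sum of nonnegative functions, one for each lifted
term.

\subsection{Convex Relaxation}

Suppose first that $r=\lambda_1=1$ and $\xi=0$. When $X_k\succeq0$, the constraint
$\prod_k a_k^\top X_ka_k\ge y^2$ is convex, because it bounds a sum of logarithms
from below. The direct extension of \cite{AAH} would minimize $\sum_k\tr X_k$
under these constraints.

That program fails at high order. Let $X_k=0.9\,I/n$. For $n\ge2$ we have
$\E[\sqrt n\,|\ip{a}{x}|/\|a\|]\le2\sqrt2/\pi$. By Markov's inequality, this choice
violates a given constraint with probability at most $0.95^d$. Its objective is
$0.9d$, whereas every rescaling of the truth has objective at least $d$. So
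exponentially many measurements would be needed.

We therefore fix the scaling with unit vectors $\hat x_1,\dots,\hat x_d$, called
anchors, and replace the constraints by a penalty. Put
\[
N=rd,\qquad \tau=N^{-3},\qquad m_0=nN^{30}.
\]
Let $L(t)=\log t$ for $t\ge\tau^2/4$, and continue $L$ below $\tau^2/4$ by its
tangent line. Given $m_0$ measurements with values $\tilde y_\ell$, set
$\Phi_\ell(X,\omega)=\omega+\frac12\sum_kL(a_{k\ell}^\top X_ka_{k\ell})$ and solve
\begin{equation}\label{eq:prog}
\begin{aligned}
&\text{minimize}\quad J(X,\omega)=\frac{8}{\tau^2}\sum_{k=1}^d\tr X_k+\omega
+\frac2{m_0}\sum_{\ell=1}^{m_0}
\big[\log|\tilde y_\ell|-\Phi_\ell(X,\omega)\big]_+\\
&\text{subject to}\quad X_k\succeq0,\quad \hat x_k^\top X_k\hat x_k=1,\quad
\tr X_k\le2\qquad(k=1,\dots,d).
\end{aligned}
\end{equation}
A summand with $\tilde y_\ell=0$ is read as zero. Where $L=\log$, the $\ell$th
penalty vanishes exactly when the hyperbolic constraint
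$e^{2\omega}\prod_ka_{k\ell}^\top X_ka_{k\ell}\ge\tilde y_\ell^2$ holds. The
following lemma is proved in Appendix A.

\begin{lemma}\label{lem:convex}
Program \eqref{eq:prog} is convex. If more than half of the $\tilde y_\ell$ are
nonzero, it has a minimizer. It can then be solved to additive accuracy
$t\in(0,1)$ in time polynomial in $n$, $N$, $\log(1/t)$ and
$\log(2+\max\|a_{k\ell}\|)$.
\end{lemma}

\subsection{Main Results}

We call \eqref{eq:T} \emph{$\gamma$-separated} if, for all $s\ne t$,
\begin{equation}\label{eq:sep}
\frac1d\sum_{k=1}^d\big(1-\ip{x_{ks}}{x_{kt}}^2\big)\ge\gamma
\qquad\text{and}\qquad
\Big|\frac{\lambda_s}{\lambda_t}\Big|\le\Lambda:=e^{\sqrt{d\log N}}.
\end{equation}
No individual mode is constrained, and two terms may coincide in many modes.
Running time counts arithmetic operations and evaluations of elementary
functions.

\begin{theorem}[Stable Recovery]\label{thm:main}
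For every $\gamma\in(0,1]$ there is a constant $C=C(\gamma)$ with the following
property. Let $T$ be $\gamma$-separated, and suppose that
\[
d\ge C\log N,\qquad m\ge nN^C,\qquad\sigma\le N^{-C}.
\]
With probability at least $1-1/N$, the algorithm of Section~\ref{sec:alg}, given
$r$, $\gamma$ and the measurements \eqref{eq:y}, produces rank-one tensors
$\widehat T_s^{(j)}$ that satisfy, after one relabeling,
\[
\|\widehat T_s^{(j)}-T_s\|_F\le\big(2^{-j}+2N^{71}\sigma\big)\|T_s\|_F
\qquad\text{for all }s\text{ and all }j\ge1.
\]
The $j$th iterate is computed, in factored form, in time $(nNj)^C$.
\end{theorem}

\begin{corollary}[Exact Recovery]\label{cor}
If $\sigma=0$, then with the same probability the iterates converge to the exact
terms $T_s$, and relative accuracy $\varepsilon$ is reached in time polynomial in
$n$, $r$, $d$ and $\log(1/\varepsilon)$. If also $r=1$, any exact minimizer of the
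first convex program already gives $T$.
\end{corollary}

The condition on $d$ amounts to $d\ge C'\log(2r)$. It cannot be improved beyond
the constant in this generality: for $n=2$ and $r(d+1)>2^d$ there are more
parameters than entries, so the terms are not identifiable. The linear dependence
of $m$ on $n$ is also optimal.

\section{Implementing the Method}\label{sec:alg}

The algorithm first computes anchors and then solves \eqref{eq:prog} repeatedly.
Its parameters are
\[
\theta=\sqrt{\frac{A\log N}{d}},\qquad p=1+\frac{64}{\gamma},\qquad
\alpha=\frac{\theta}{4p},\qquad M=N^{1+\sqrt A},\qquad\eta=M^{-K}.
\]
Here $K$ is a large absolute constant, $A$ is chosen large in terms of $K$ and
$\gamma$, and $C$ is chosen last. In particular $\theta\le1/2$, and $N\ge d$
exceeds any required constant depending on $\gamma$. We split the data into
$d+r+2$ independent batches of size $m_1=nN^{C_1}$, where $C_1$ is large in terms
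of $A$ and $K$.

For a standard normal $g$, let $\mu(t)=\E|g|^t$. For a unit vector $x$, define
\[
f_x(a)=|\ip ax|^\theta/\mu(\theta).
\]
This is a probability density with respect to Gaussian measure. We write
$H_2(a)=aa^\top-I$ and $H_4(a)$ for the Hermite tensors of orders two and four.

\subsection{Computing the Anchors}\label{sec:anchors}

\textbf{Step 1 (subspaces).} Let $\hat c$ be the average of $|y|^\theta$ over one
batch, and put $R=12N^{6A}/\eta$. On a second batch, average
$\min(|y|^\theta,R\hat c)H_2(a_k)$ for each $k$. Let $P_k$ project onto the top
$\min(r,n)$ eigenvectors of this average.

\textbf{Step 2 (compression).} Let $\mathcal S_k$ be the space of symmetric
matrices supported on the range of $P_k$, with an orthonormal basis
$(E_{ki})_{i\ge1}$. Put $\mathcal V_k=\R\oplus\mathcal S_k$, and give the first
coordinate the index $0$. Define a symmetric matrix $\Xi_k=\Xi_k(a_k)$ on
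$\mathcal V_k$ by
\[
(\Xi_k)_{00}=1,\quad
(\Xi_k)_{0i}=\frac\alpha\theta\ip{E_{ki}}{H_2(a_k)},\quad
(\Xi_k)_{ii'}=\frac{\alpha^2}{\theta(\theta-2)}
\ip{E_{ki}\otimes E_{ki'}}{H_4(a_k)},
\]
and let $\Xi^{(k)}=\Xi_1\otimes\cdots\otimes\Xi_k$. Start from $U_0=1$. For
$k=1,\dots,d$, average
\begin{equation}\label{eq:compress}
|y|^\theta\,\big(U_{k-1}^\top\Xi^{(k-1)}U_{k-1}\big)\otimes\Xi_k
\end{equation}
over a new batch. Let the columns of $Q_k$ be the top $r$ orthonormal eigenvectors
of the average, or all of them if there are fewer. Put
$U_k=(U_{k-1}\otimes I)Q_k$.

Only the matrices $Q_k$ are stored. They have at most $2N^3$ rows. For any matrices
$O_k$ on $\mathcal V_k$, the compression $U_k^\top(O_1\otimes\cdots\otimes O_k)U_k$
is obtained from its predecessor $B$ as $Q_k^\top(B\otimes O_k)Q_k$. All
computations therefore take polynomial time.

\textbf{Step 3 (splitting).} Let $O_{ki}$ act as the identity on every factor except
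$\mathcal V_k$. On $\mathcal V_k$ let it be the matrix with ones in positions $(0,i)$
and $(i,0)$ and zeros elsewhere. Compute $B_{ki}=U_d^\top O_{ki}U_d$. Draw
independent standard normals $\chi_{ki}$, and compute orthonormal eigenvectors
$\hat e_s$ of $\sum_{k,i}\chi_{ki}B_{ki}$. The anchor $\hat x_{ks}$ is a top unit
eigenvector of $\sum_i(\hat e_s^\top B_{ki}\hat e_s)E_{ki}$.

\subsection{Performing the Convex Updates}

\textbf{Step 4 (selection).} Each $s$ receives its own batch. Write
$G_k=\ip{a_k}{\hat x_{ks}}$, $\widehat F_s=\prod_kf_{\hat x_{ks}}(a_k)$ and
$R_0=4N^{2A}$. Retain a measurement with probability
\[
\min(1,\widehat F_s/R_0)\cdot
\mathbf 1\{\tau\le|G_k|\le1/\tau\text{ for all }k\}.
\]
The first $m_0$ retained measurements form the \emph{sample of $s$}. Let $\iota_s$
be the majority sign of $y\prod_kG_k$ on this sample.

\textbf{Step 5 (iteration).} Start from $\widehat T_s^{(0)}=0$. In round $j+1$, for
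each $s$, solve \eqref{eq:prog} to accuracy $2^{-j}N^{-72}$ on the sample of $s$.
Use the anchors $\hat x_{ks}$ and the values
\[
\tilde y_\ell=y_\ell-\sum_{t\ne s}
\ip{\widehat T_t^{(j)}}{a_{1\ell}\otimes\cdots\otimes a_{d\ell}}.
\]
From the solution $(X,\omega)$, set
$\widehat T_s^{(j+1)}=\iota_se^\omega\bigotimes_kX_k\hat x_{ks}$. Every round uses
the same samples.

\section{Scope and Applications}

\textbf{Random factors.} Let the $x_{ks}$ be independent and uniform on the sphere.
The summands in \eqref{eq:sep} lie in $[0,1]$ and have mean at least $1/2$. By
Hoeffding's inequality, the first condition holds with $\gamma=1/4$ except with
probability $r^2e^{-d/8}$. The theorem thus covers random tensors with comparable
weights and rank up to $e^{cd}$, for every $n\ge2$.

\textbf{Small orders.} If $d<C\log N$, then $d=O(\log 2r)$. In that case $n^d$
noiseless measurements determine $T$ almost surely by linear algebra. Hence, when
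either $n$ or $r$ is bounded, $\gamma$-separated tensors of every order are
recovered in polynomial time.

\textbf{Limitations.} The exponent $C(\gamma)$ is large, and we report no
experiments. We do not reach the parameter count $rdn$. We also do not treat nearly
identical terms, weight ratios beyond $\Lambda$, or noise of constant relative size.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use two lemmas, proved in Appendix B and Section~\ref{sec:anchorproof}.

\begin{lemma}\label{lem:mom}
Let $x,x'$ be unit vectors and $\theta\le1/2$. For $q\ge1$ we have
$\E f_x^q\le e^{q(q-1)\theta^2}$. For $1\le q\le2$,
\[
\E(f_xf_{x'})^{q/2}\le
\exp\Big(q(q-1)\theta^2-\frac{\theta^2}{16}\big(1-\ip x{x'}^2\big)\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:anchor}
With probability at least $1-1/(2N)$, after relabeling the terms,
$\min_\pm\|\hat x_{ks}\pm x_{ks}\|\le N^{-40}$ for all $k$ and $s$.
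\end{lemma}

Condition on the anchors and assume that they satisfy Lemma~\ref{lem:anchor}. Absorb
the signs into the $\lambda_s$, and write
\[
w_{ks}=\frac{x_{ks}}{\ip{x_{ks}}{\hat x_{ks}}}=\hat x_{ks}+h_{ks},\qquad
T_s=\kappa_s\bigotimes_kw_{ks}.
\]
Then $h_{ks}\perp\hat x_{ks}$ and $\|h_{ks}\|\le2N^{-40}$. The target of the program
for $s$ is $X_k^\natural=w_{ks}w_{ks}^\top$, $\omega^\natural=\log|\kappa_s|$, which
is feasible. We measure the error of a feasible point by
\[
\Delta=(\Delta_0,u_1,\dots,u_d),\qquad \Delta_0=\omega-\omega^\natural,\qquad
u_k=X_k\hat x_{ks}-w_{ks}\in\hat x_{ks}^\perp.
\]

On the sample of $s$, decompose $a_k=G_k\hat x_{ks}+b_k$. The selection depends on
the $a_k$ only through the $G_k$. So, given the $G_k$, the $b_k$ are independent
standard Gaussian vectors in $\hat x_{ks}^\perp$. Call a measurement \emph{regular} if
\begin{itemize}
\item[(R1)] $|\ip{b_k}{h_{ks}}|\le N^{-20}$ for all $k$;
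\item[(R2)] $|\ip{a_k}{w_{kt}}|\ge N^{-50}$ for all $k$ and $t$;
\item[(R3)] $|z_t|\le N^{-73}|z_s|$ for all $t\ne s$.
\end{itemize}
Put $D_\ell^0(\Delta)=\Delta_0+\sum_k\ip{b_{k\ell}}{u_k}/G_{k\ell}$. Let
$\mathcal E_s$ be the event that $m_0$ measurements are retained and that
\begin{itemize}
\item[(E1)] at most $N^{-21}m_0$ of them are irregular;
\item[(E2)] $\|m_0^{-1}\sum_\ell b_{k\ell}b_{k\ell}^\top\|\le2$ for all $k$;
\item[(E3)] $\Delta_0+2m_0^{-1}\sum_\ell[-D_\ell^0(\Delta)]_+\ge\tau\|\Delta\|/4$
for all $\Delta\in\R\oplus\bigoplus_k\hat x_{ks}^\perp$.
\end{itemize}
Sections~\ref{sec:rad} and~\ref{sec:reg} show that $\mathcal E_s$ fails with
probability at most $2N^{-2}$. All $r$ events therefore hold except with probability
$1/(2N)$, and we now assume that they do. The next lemma is deterministic and is
proved in Section~\ref{sec:growth}.

\begin{lemma}\label{lem:growth}
Assume $\mathcal E_s$. Suppose that
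$\big|\log|\tilde y_\ell|-\log|z_{s\ell}|\big|\le\varepsilon$ on a set $\mathcal I$ of
regular indices that omits at most $N^{-20}m_0$ indices. The other $\tilde y_\ell$
are arbitrary. Then every feasible point of \eqref{eq:prog} satisfies
\[
J(X,\omega)-J(X^\natural,\omega^\natural)\ge\frac\tau8\|\Delta\|-2\varepsilon.
\]
\end{lemma}

On a regular measurement, $y$ has the sign of $z_s$, and $\ip{a_k}{w_{ks}}$ has the
sign of $G_k$. Hence $\iota_s=\operatorname{sign}\kappa_s$.

Let $\zeta_0=1$ and $\zeta_j=2^{-j}+2N^{71}\sigma\le1$ for $j\ge1$. Write
$\hat z_t^{(j)}$ for the measurement of $\widehat T_t^{(j)}$. We prove the following
by induction on $j$.
\begin{quote}
$(\star_j)$ For every $s$, all but $N^{-20}m_0$ measurements in the sample of $s$ are
regular and satisfy $|\hat z_t^{(j)}-z_t|\le\zeta_j|z_t|$ for all $t$.
\end{quote}
For $j=0$ this is (E1). Assume $(\star_j)$. On the measurements that it describes,
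(R3) gives $|\tilde y/z_s-1|\le N^{-72}\zeta_j+2\sigma$. So Lemma~\ref{lem:growth}
applies with $\varepsilon=2N^{-72}\zeta_j+4\sigma$. Allowing for the accuracy of the
solver, the error of every term after round $j+1$ obeys
\begin{equation}\label{eq:step}
\|\Delta\|\le8N^3\big(5N^{-72}\zeta_j+8\sigma\big)\le N^{-67}\zeta_{j+1}.
\end{equation}

By (E2) and $|G_k|\le1/\tau$, the average of $\ip{a_k}{v}^2$ over any of the samples
is at most $3N^6\|v\|^2$, for all vectors $v$. We apply this to the $N$ error vectors
of the factors, which may depend on the sample. Outside a fraction $3N^{-23}$ of the
sample, each of them has inner product at most $N^{-52}\zeta_{j+1}$ in absolute value
with the corresponding $a_k$. If the measurement is also regular, then (R2) shows that
each linear form has relative error at most $N^{-2}\zeta_{j+1}$. Therefore
\[
|\hat z_t^{(j+1)}/z_t-1|\le\exp\big((d+1)N^{-2}\zeta_{j+1}\big)-1\le\zeta_{j+1}.
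\]
Together with (E1), this proves $(\star_{j+1})$.

Since $\|w_{ks}\|\ge1$, the same product estimate and \eqref{eq:step} give
$\|\widehat T_s^{(j)}-T_s\|_F\le\zeta_j\|T_s\|_F$. The running time follows from
Lemma~\ref{lem:convex}, because (E2) bounds every $\|a_{k\ell}\|$ by a polynomial.
This proves the theorem and the first part of Corollary~\ref{cor}. If $r=1$ and
$\sigma=0$, Lemma~\ref{lem:growth} applies with $\varepsilon=0$ and gives the second
part.

\subsection{Rademacher Complexity}\label{sec:rad}

Given the $G_k$, the variable $D^0(\Delta)$ is normal with mean $\Delta_0$ and variance
at least $\tau^2\sum_k\|u_k\|^2$. Using $2[-t]_+=|t|-t$, we obtain
\[
\Delta_0+2\E[-D^0(\Delta)]_+=\E|D^0(\Delta)|\ge\tau\|\Delta\|/2.
\]
Write $D_\ell^0(\Delta)=\ip{c_\ell}\Delta$. Then
$\E\|c_\ell\|^2\le1+dn/\tau^2\le2nN^7$. Let $\epsilon_\ell$ be independent random
signs. Symmetrization and the contraction principle \cite{LT} give
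\[
\E\sup_{\|\Delta\|\le1}\Big|\frac1{m_0}\sum_\ell[-D_\ell^0(\Delta)]_+
-\E[-D^0(\Delta)]_+\Big|
\le4\,\E\Big\|\frac1{m_0}\sum_\ell\epsilon_\ell c_\ell\Big\|\le6N^{-11}.
\]
By Markov's inequality, the supremum is at most $\tau/8$ except with probability
$48N^{-8}$. This gives (E3) by homogeneity. The standard bound on the norm of a
Gaussian matrix \cite{Ver} gives (E2) except with probability $2de^{-cm_0}$.

\subsection{Probability of a Regular Measurement}\label{sec:reg}

Let $\nu$ be the law with density $\widehat F_s$ with respect to Gaussian measure. It is
a product law. Lemma~\ref{lem:mom} gives $\E f_x^2\le2$. By Cauchy--Schwarz, an event
that involves one mode and has Gaussian probability $\beta$ has $\nu$-probability at
most $\sqrt{2\beta}$.

It follows that some $|G_k|$ leaves $[\tau,1/\tau]$ with $\nu$-probability at most
$2d\sqrt\tau\le1/4$. Also $\nu(\widehat F_s>R_0)\le\E\widehat F_s^2/R_0\le1/4$. So a
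measurement is retained with probability at least $1/(2R_0)$, and the law of a retained
measurement is at most $2\nu$. For $m_1\ge8R_0m_0$, fewer than $m_0$ are retained with
probability at most $e^{-m_0}$.

For a retained measurement, Chebyshev's inequality shows that (R1) fails with
probability at most $4N^{-39}$. Condition (R2) fails with probability at most
$2N\sqrt{2N^{-50}}\le3N^{-24}$.

For (R3), put $F_t=\prod_kf_{x_{kt}}(a_k)$. For $t\ne s$ we have
$\sum_k(1-\ip{\hat x_{ks}}{x_{kt}}^2)\ge\gamma d/2$. Lemma~\ref{lem:mom} with $q=1$
then gives
\[
\E_\nu(F_t/\widehat F_s)^{1/2}=\E(F_t\widehat F_s)^{1/2}\le N^{-\gamma A/32}.
\]
A retained measurement that satisfies (R1) has
$|z_s|\ge\frac12|\lambda_s|\prod_k|G_k|$. If it violates (R3) at $t$, then
\[
(F_t/\widehat F_s)^{1/2}>(2\Lambda N^{73})^{-\theta/2}\ge N^{-19-\sqrt A/2}.
\]
For large $A$, this has $\nu$-probability at most $N^{-30}$.

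In total, a retained measurement is irregular with probability at most $N^{-23}$. By
Markov's inequality, (E1) fails with probability at most $N^{-2}$.

\section{Proof of Lemma~\ref{lem:growth}}\label{sec:growth}

Drop the index $s$, and put $g_k=\ip{a_k}{w_k}=G_k+\ip{b_k}{h_k}$. Since $X_k\succeq0$
and $\hat x_k^\top X_k\hat x_k=1$, the matrix $X_k-(w_k+u_k)(w_k+u_k)^\top$ is positive
semidefinite and annihilates $\hat x_k$. Let $Z_k\succeq0$ be this matrix plus
$u_ku_k^\top$. Then
\[
a_k^\top X_ka_k=g_k^2+2g_k\ip{b_k}{u_k}+b_k^\top Z_kb_k,\qquad
\tr X_k-\tr X_k^\natural=2\ip{h_k}{u_k}+\tr Z_k.
\]
The function $L$ is concave, with $L'(t)=1/\max(t,\tau^2/4)$. Hence
$\Phi_\ell(X,\omega)\le\Phi_\ell(X^\natural,\omega^\natural)+D_\ell+\Gamma_\ell$, where
\[
D_\ell=\Delta_0+\sum_k
\frac{g_{k\ell}\ip{b_{k\ell}}{u_k}}{\max(g_{k\ell}^2,\tau^2/4)},\qquad
\Gamma_\ell=\frac2{\tau^2}\sum_kb_{k\ell}^\top Z_kb_{k\ell}\ge0.
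\]

For $\ell\in\mathcal I$, (R1) gives $|g_{k\ell}|\ge\tau/2$, so
$\Phi_\ell(X^\natural,\omega^\natural)=\log|z_{s\ell}|$. When we move from the target to
$(X,\omega)$, the $\ell$th penalty therefore changes by at least
$[-D_\ell]_+-\varepsilon-\Gamma_\ell$. For $\ell\notin\mathcal I$ it changes by at least
$-|D_\ell|-\Gamma_\ell$.

By (E2), $2m_0^{-1}\sum_\ell\Gamma_\ell\le8\tau^{-2}\sum_k\tr Z_k$, which is paid for by
the trace term of $J$. Applying (E3), we find that
$J(X,\omega)-J(X^\natural,\omega^\natural)$ is at least
\[
\frac\tau4\|\Delta\|-2\varepsilon
-\frac{16}{\tau^2}\sum_k|\ip{h_k}{u_k}|
-\frac2{m_0}\sum_{\ell\in\mathcal I}|D_\ell-D_\ell^0|
-\frac2{m_0}\sum_{\ell\notin\mathcal I}\big(|D_\ell|+|D_\ell^0|\big).
\]

It remains to bound the last three terms. The first is at most $32N^{-33}\|\Delta\|$.
For the other two, (E2) and Cauchy--Schwarz show that any set $\mathcal J$ of at most
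$\beta m_0$ indices satisfies
\[
\frac1{m_0}\sum_{\ell\in\mathcal J}\sum_k|\ip{b_{k\ell}}{u_k}|
\le\sqrt{2\beta d}\,\|\Delta\|.
\]
On $\mathcal I$ we have $|1/g_k-1/G_k|\le2N^{-14}$, so the second term is at most
$6N^{-13}\|\Delta\|$. The coefficients of $\ip{b_k}{u_k}$ in $D_\ell$ and $D_\ell^0$ are
always at most $2/\tau$ and $1/\tau$ in absolute value. Taking $\beta=N^{-20}$, we see
that the third term is at most $10N^{-6}\|\Delta\|$. The three bounds sum to less than
$\tau\|\Delta\|/8$. \qed

\section{Proof of Lemma~\ref{lem:anchor}}\label{sec:anchorproof}

In this section $O^*(t)$ denotes a quantity of norm at most $M^{c_*}t$, where $c_*$ is an
absolute constant that does not depend on $A$, $K$ or $\gamma$. Note that $1/\theta$,
$1/\alpha$ and $2p$ are at most $N\le M$.

We use three standard facts about Hermite tensors \cite{Jan}.
\begin{itemize}
\item The polynomial $\ip B{H_j(a)}$ lies in the Hermite space of degree $j$, and its
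squared $L^2$ norm is at most $j!\,\|B\|_F^2$.
\item For a unit vector $x$, we have
$\E[H_j(a)\mid\ip ax=g]=\mathrm{He}_j(g)\,x^{\otimes j}$.
\item If a polynomial $\psi$ has Hermite components $\psi_j$, then
$\|\psi\|_p^2\le\sum_j(p-1)^j\|\psi_j\|_2^2$ for $p\ge2$. This is Nelson's
hypercontractive inequality.
\end{itemize}
The second fact and the identity $\mu(t+2)=(t+1)\mu(t)$ give
\begin{equation}\label{eq:herm}
\E[f_xH_2]=\theta\,x^{\otimes2},\qquad
\E[f_xH_4]=\theta(\theta-2)\,x^{\otimes4}.
\end{equation}

We also use an elementary bound. Let $S\succeq\beta vv^\top$ have rank at most $r$, with
$\beta>0$. Let $\widehat S$ be symmetric with $\|\widehat S-S\|\le t$, and let $P$ project
onto its top $r$ eigenvectors. Then
\begin{equation}\label{eq:top}
\beta\|(I-P)v\|^2\le2t.
\end{equation}
Indeed, Weyl's inequality gives $w^\top Sw\le\lambda_{r+1}(\widehat S)+t\le2t$ for every
unit vector $w$ in the kernel of $P$.

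\subsection{The Mixture Approximation}

Put
\[
c_T=\mu(\theta)^d\sum_s|\lambda_s|^\theta,\qquad F=|y|^\theta/c_T,\qquad
\pi_s=\frac{|\lambda_s|^\theta}{\sum_t|\lambda_t|^\theta}.
\]
Then $|z_s|^\theta/c_T=\pi_sF_s$ and $\pi_s\ge1/(r\Lambda^\theta)\ge1/M$. The algorithm
uses only eigenvectors of its averages, so we may divide them by $c_T$.

Let $q=1+\gamma/64$, the exponent conjugate to $p$. Then $q(q-1)\le\gamma/32$, and
Lemma~\ref{lem:mom} with \eqref{eq:sep} gives
\[
\|(F_sF_t)^{1/2}\|_q\le N^{-\gamma A/64}\quad(s\ne t),\qquad
\|F_s\|_q\le N^A,\qquad\|F_s\|_4\le N^{3A}.
\]
We combine these with \eqref{eq:decouple} and $|(1+\xi)^\theta-1|\le\sigma$. For large $A$
and $C$,
\begin{equation}\label{eq:mix}
\Big\|F-\sum_s\pi_sF_s\Big\|_q\le rN^{-\gamma A/64}+\sigma N^A\le\eta,
\qquad\|F\|_4\le2N^{3A}.
\end{equation}
Here we used that the exponent of $\eta=N^{-K(1+\sqrt A)}$ grows only like $\sqrt A$.

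\subsection{The Subspaces}

By \eqref{eq:mix} and Chebyshev's inequality, $\hat c/c_T\in[1/2,2]$ except with
probability $N^{-3}$. By \eqref{eq:herm}, \eqref{eq:mix} and H\"older's inequality,
$\E[FH_2(a_k)]$ is within $\sqrt2\,p\eta$ of $\theta\sum_s\pi_sX_{ks}$ in operator norm.
Truncation changes this expectation by at most $(2/R)\sqrt2\,\|F\|_4^2\le\eta$.

The truncated weight is at most $2R$. So each quadratic form of a summand at a unit vector
is subexponential with norm $O(R)$. Bernstein's inequality and a net of the sphere
\cite{Ver} bound the sampling error by $O(R\sqrt{(n+\log N)/m_1})\le\eta$, except with
probability $N^{-3}$ for each $k$.

Now \eqref{eq:top} gives $\|(I-P_k)x_{ks}\|=O^*(\sqrt\eta)$. Hence
\begin{equation}\label{eq:Y}
Y_{ks}:=P_kX_{ks}P_k=X_{ks}+O^*(\sqrt\eta)
\end{equation}
in Frobenius norm. We condition on the $P_k$ from now on.

\subsection{The Compression}

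Let $v_{ks}=(1,\alpha Y_{ks})\in\mathcal V_k$ and
$V_{ks}=v_{1s}\otimes\cdots\otimes v_{ks}$. By \eqref{eq:herm},
$\E[f_{x_{ks}}\Xi_k]=v_{ks}v_{ks}^\top$. Independence of the modes gives
\[
\E\Big[\sum_s\pi_sF_s\,\Xi^{(k)}\Big]=S_k:=\sum_s\pi_sV_{ks}V_{ks}^\top.
\]
This matrix is positive semidefinite and has rank at most $r$.

The estimate that keeps the cost polynomial in $d$ is
\begin{equation}\label{eq:contr}
\big\|\ip B{\Xi^{(k)}}\big\|_p\le\|B\|_F\qquad\text{for every matrix }B.
\end{equation}
To prove it, consider a single mode $k'$. Send a matrix $b$ to $\ip b{\Xi_{k'}}$, and then
multiply the Hermite component of degree $j$ by $(p-1)^{j/2}$. Denote the four blocks of $b$
by $b_{00},b_{01},b_{10},b_{11}$. The squared $L^2$ norm of the image is at most
\[
b_{00}^2+2(p-1)^2\frac{\alpha^2}{\theta^2}\|b_{01}^\top+b_{10}\|^2
+24(p-1)^4\frac{\alpha^4}{\theta^2(2-\theta)^2}\|b_{11}\|_F^2\le\|b\|_F^2.
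\]
So this map is a contraction between Hilbert spaces. The tensor product of these maps over
the modes is again a contraction. Hermite degrees add across modes, so Nelson's inequality
gives \eqref{eq:contr}.

By \eqref{eq:mix}, \eqref{eq:contr} and H\"older's inequality,
$\|\E[F\Xi^{(k)}]-S_k\|\le\eta$. Condition on the isometry $W_k=U_{k-1}\otimes I$. The matrix
\eqref{eq:compress}, divided by $c_T$, equals $F\,W_k^\top\Xi^{(k)}W_k$. Since $p\ge4$, each
of its at most $4N^6$ entries has second moment at most $\|F\|_4^2\le4N^{6A}$. Take
$m_1\ge N^{6A+12}/\eta^2$. By Chebyshev's inequality, the batch average is then within
$2\eta$ of $W_k^\top S_kW_k$, except with probability $16N^{-6}$. On this event,
\eqref{eq:top} gives
\[
\|(I-Q_kQ_k^\top)W_k^\top V_{ks}\|^2\le4M\eta.
\]

Let $\delta_{ks}$ be the squared distance from $V_{ks}/\|V_{ks}\|$ to the range of $U_k$.
The squared distance from the same vector to the range of $W_k$ is $\delta_{k-1,s}$. Since
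$\|V_{ks}\|\ge1$, Pythagoras' theorem gives $\delta_{ks}\le\delta_{k-1,s}+4M\eta$.
Consequently each $\bar V_s=V_{ds}/\|V_{ds}\|$ lies within $O^*(\sqrt\eta)$ of the range of
$U_d$.

\subsection{The Splitting}

The Gram determinant of $v_{ks}$ and $v_{kt}$ is at least $\alpha^2\|Y_{ks}-Y_{kt}\|_F^2$,
and both vectors have squared norm at most $2$. So the cosine of their angle is at most
$\exp(-\alpha^2\|Y_{ks}-Y_{kt}\|_F^2/8)$.

Let $s\ne t$. By \eqref{eq:sep}, $\sum_k\|X_{ks}-X_{kt}\|_F^2\ge2\gamma d$. By \eqref{eq:Y},
the corresponding sum for the $Y_{ks}$ is at least $\gamma d$, even with one mode omitted.
The product of the cosines over any $d-1$ modes is therefore at most
$N^{-\gamma A/(128p^2)}$, which is at most $\eta$ for large $A$. It follows that
\[
|\ip{\bar V_s}{\bar V_t}|\le\eta,\qquad
|\ip{\bar V_s}{O_{ki}\bar V_t}|\le\eta\qquad(s\ne t).
\]

The vectors $U_d^\top\bar V_s$ thus have Gram matrix $I+O^*(\sqrt\eta)$. In particular $U_d$
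has exactly $r$ columns. By polar decomposition, there is an orthonormal basis $(e_s)$ of
$\R^r$ with $U_de_s=\bar V_s+O^*(\sqrt\eta)$. We conclude that
\[
B_{ki}=\sum_so_{kis}\,e_se_s^\top+O^*(\sqrt\eta),\qquad
o_{kis}=\ip{\bar V_s}{O_{ki}\bar V_s}
=\frac{2\alpha\ip{E_{ki}}{Y_{ks}}}{1+\alpha^2\|Y_{ks}\|_F^2}.
\]

With $c_0=2\alpha/(1+\alpha^2)\ge\alpha$, equation \eqref{eq:Y} gives
$\sum_io_{kis}E_{ki}=c_0X_{ks}+O^*(\sqrt\eta)$. So the vectors $o_s=(o_{kis})_{k,i}$ are at
mutual distance at least $\alpha$. Except with probability $2N^{-3}$, the numbers
$\ip\chi{o_s}$ differ pairwise by at least $\alpha N^{-5}$, and $\|\chi\|_1\le N^5$.

For large $K$, the error $O^*(\sqrt\eta)$ is much smaller than these gaps. The Davis--Kahan
theorem gives $\hat e_s=\pm e_s+O^*(\sqrt\eta)$ after relabeling. Therefore
\[
\sum_i(\hat e_s^\top B_{ki}\hat e_s)E_{ki}=c_0X_{ks}+O^*(\sqrt\eta).
\]
A second application gives $\hat x_{ks}=\pm x_{ks}+O^*(\sqrt\eta)$. This error is at most
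$M^{c_*-K/2}\le N^{-40}$ for a large absolute $K$.

The failure probabilities in this section sum to less than $1/(2N)$. Every use of
eigenvectors above tolerates a perturbation of the normalized matrix by $\eta$, so approximate
eigendecompositions suffice. \qed

\section*{Appendix A. Proof of Lemma~\ref{lem:convex}}

The function $L$ is concave, and $a^\top Xa$ is linear in $X$. Hence $\Phi_\ell$ is concave and
$J$ is convex.

For fixed $X$, an optimal $\omega$ is a median of the numbers
$\log|\tilde y_\ell|-\Phi_\ell(X,0)$, and the hypothesis makes it finite. Eliminating $\omega$
leaves a convex function of $X$ whose values and subgradients are computed by sorting. Since
$0<L'\le4/\tau^2$, its Lipschitz constant is polynomial in $N$ and $\max\|a_{k\ell}\|$.

The feasible set for $X$ is compact and has diameter $O(\sqrt d)$. Within its affine hull, it
contains a ball of radius $\Omega(1/n^2)$ about the point
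$X_k=\hat x_k\hat x_k^\top+(I-\hat x_k\hat x_k^\top)/(2n)$. A minimizer therefore exists, and
the ellipsoid method \cite{GLS} has the stated running time. \qed

\section*{Appendix B. Proof of Lemma~\ref{lem:mom}}

We have $\mu(t)=2^{t/2}\Gamma(\frac{t+1}2)/\sqrt\pi$, so $(\log\mu)''(t)\le\pi^2/8<2$ for
$t\ge0$. Thus $\log\mu(t)-t^2$ is concave and vanishes at zero. For $q\ge1$ this gives
\begin{equation}\label{eq:mu}
\mu(qt)\le\mu(t)^q\,e^{q(q-1)t^2},
\end{equation}
and the first claim is the case $t=\theta$.

For the second claim, let $t=q\theta/2\in[\theta/2,1/2]$ and $\rho=\ip x{x'}$. Let $\beta_j$ be
the coefficients of $|g|^t$ in the orthonormal Hermite basis. Then $\sum_j\beta_j^2=\mu(2t)$ and
$\beta_2=t\mu(t)/\sqrt2$. Hence
\[
\E|\ip ax\ip a{x'}|^t=\sum_j\beta_j^2\rho^j\le\mu(2t)-\beta_2^2(1-\rho^2).
\]
By \eqref{eq:mu}, $\beta_2^2/\mu(2t)\ge t^2e^{-2t^2}/2\ge\theta^2/16$. Dividing by $\mu(\theta)^q$
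and using the first claim completes the proof. \qed

\end{document}
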